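\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newdefinition{definition}{Definition}
\newdefinition{remark}{Remark}
\newdefinition{question}{Question}

\newcommand{\U}{\mathcal{U}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\AR}{\mathcal{AR}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Emb}{\operatorname{Emb}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\id}{\mathrm{id}}

\begin{document}
\begin{frontmatter}
\title{Weakly Ramsey but not from a topological Ramsey space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dobrinen, Mijares and Trujillo asked whether every ultrafilter with partition properties is associated with a topological Ramsey space. We show that the answer is no. The quotient by a certain $F_\sigma$ ideal adjoins a weakly Ramsey p-point whose Ramsey degrees are, in every dimension, the least possible for a nonselective ultrafilter, and which is not induced by any topological Ramsey space.

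We then determine when a space does exist, in two general settings. The forcing built from the finite substructures of a homogeneous structure $\K$ contains a dense topological Ramsey space if and only if the universal minimal flow of $\Aut(\K)$ has a comeager orbit. And every ultrafilter which is selective for $\R_1$ and has finite Ramsey degrees is Ramsey for a topological Ramsey space, built from a Ramsey class that is read off from the ultrafilter.
\end{abstract}
\end{frontmatter}

\section{Introduction}\label{s1}

We study which ultrafilters can be obtained from topological Ramsey spaces. All ultrafilters under study are nonprincipal and live on countable sets. Their partition properties are measured as follows.

\begin{definition}
Let $\U$ be an ultrafilter on $\Omega$. The \emph{Ramsey degree} $t(\U,r)$ is the least $t$ such that every finite coloring of $[\Omega]^r$ takes at most $t$ values on $[X]^r$ for some $X\in\U$. If there is no such $t$, it is $\infty$. We say that $\U$ has \emph{finite Ramsey degrees} if $t(\U,r)<\infty$ for all $r$.
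\end{definition}

By a theorem of Kunen (see \cite{Booth}), $\U$ is selective if and only if $t(\U,2)=1$, and then all its degrees are $1$. If $\U$ is not selective, some function is neither constant nor one-to-one on any member of $\U$. Coloring an $r$-set by the sequence of sizes of its intersections with the fibers shows that $t(\U,r)\ge2^{r-1}$. An ultrafilter with $t(\U,2)=2$ is \emph{weakly Ramsey}.

Selective ultrafilters are associated with the Ellentuck space. Forcings for ultrafilters with weaker partition properties were introduced by Blass \cite{Blass73}, Baumgartner and Taylor \cite{BT} and Laflamme \cite{Laflamme}. Dense topological Ramsey spaces were later found inside them: the spaces $\R_\alpha$ of Dobrinen and Todorcevic \cite{DT1,DT2}, and the spaces built from Ramsey classes in \cite{DMT}. See \cite{Dsurvey} for a survey, and \cite{DNF} for the use of these spaces in computing Ramsey degrees.

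Trujillo \cite{Trujillo} showed that Kunen's theorem does not transfer to these spaces: an ultrafilter can be selective for $\R_1$ without being Ramsey for $\R_1$. His ultrafilter is nevertheless Ramsey for another space, whose trees have an extra level. It follows from \cite{Blass74,TrujilloCuts} that some weakly Ramsey p-points are not Ramsey for $\R_1$ either. In both cases it is natural to suspect that one has merely chosen the wrong space. This suspicion is one of the motivating questions of Dobrinen, Mijares and Trujillo.

\begin{question}[{\cite[Section 1]{DMT}}]\label{q1}
Does every ultrafilter on a countable set that satisfies partition relations come from a topological Ramsey space? Is there a general framework of spaces that accounts for such ultrafilters?
\end{question}

For the negative answer we use a generous meaning of ``come from''. An ultrafilter is \emph{induced} by a space if it is the image of a sufficiently generic filter on the space, under a map determined by finite approximations (Definition \ref{induced}). This includes the ultrafilters on all fronts of the space and all their Rudin--Keisler images. The term \emph{block selective} (Definition \ref{bs}) describes selectivity for spaces like $\R_1$ without reference to a space.

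\begin{theorem}\label{A}
There is an $F_\sigma$ ideal such that every ultrafilter $\U$ generic for its positive sets is a p-point with $t(\U,r)=2^{r-1}$ for all $r$, and is not induced by any topological Ramsey space.

For each $k\ge1$ there is also an $F_\sigma$ ideal whose generic ultrafilters are block selective, satisfy $t(\U,r)=2^{r-1}$ for $r\le k$, and are not induced by any topological Ramsey space.
\end{theorem}

To a countably infinite homogeneous relational structure $\K$ we associate a forcing $\PP_\K$. Its conditions are sequences of finite substructures in which every finite substructure of $\K$ appears. A pure set gives Laflamme's forcing for a weakly Ramsey ultrafilter, and the Henson graphs give forcings of the Baumgartner--Taylor type. The construction of \cite{DMT} applies when the age of $\K$ is an ordered Ramsey class. We give a necessary and sufficient condition.

\begin{theorem}\label{B}
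$\PP_\K$ has a dense subset which is a topological Ramsey space under inclusion if and only if the universal minimal flow of $\Aut(\K)$ has a comeager orbit.
\end{theorem}

The third theorem shows that, for block selective ultrafilters with finite degrees, the suspicion above is correct. By Theorem \ref{A}, neither of these two hypotheses can be dropped.

\begin{theorem}\label{C}
The following are equivalent for a nonselective ultrafilter $\U$.
\begin{enumerate}
\item $\U$ is block selective and has finite Ramsey degrees.
\item $\U$ is isomorphic to a generic filter on some $\PP_\K$, where $\Aut(\K)$ is transitive, oligomorphic and extremely amenable.
\end{enumerate}
In this case $\U$ is generated by members of a topological Ramsey space $\R(\K)$, and every analytic partition of $\R(\K)$ has a homogeneous member in $\U$. In particular, $\U$ is Ramsey for $\R(\K)$.
\end{theorem}

In Section \ref{s2} we recall the axioms for topological Ramsey spaces and define induced ultrafilters. In Section \ref{s3} we set up a class of forcings that contains all our examples. In Section \ref{s4} we find a restriction that every topological Ramsey space obeys, and use it to prove Theorem \ref{A}. Sections \ref{s5} and \ref{s6} contain the proofs of Theorems \ref{B} and \ref{C}. Section \ref{s7} lists what remains open.

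All three theorems are proved in ZFC. Genericity always means meeting a specified family of $2^{\aleph_0}$ dense sets. So the generic ultrafilters exist under CH, and they can also be added by $\sigma$-closed forcing.

\section{Background}\label{s2}

We use the framework of \cite[Chapter 5]{Todorcevic}. Let $(\R,\le)$ be a quasi-order in which each $X$ has approximations $r_0(X),r_1(X),\dots$. The set $\AR$ of all approximations is assumed countable. Put
\[
[a,X]=\{Y\le X: r_k(Y)=a\text{ for some }k\},\qquad [k,X]=[r_k(X),X].
\]
Write $a\sqsubseteq b$ if $a=r_k(X)$ and $b=r_l(X)$ for some $X$ and $k\le l$. In that case put $|a|=k$.

\begin{itemize}
\item[\bf A.1] $r_0(X)=\emptyset$, and $X$ is determined by its approximations. If $r_k(X)=r_l(Y)$, then $k=l$ and $r_i(X)=r_i(Y)$ for all $i<k$.
\item[\bf A.2] There is a quasi-order $\le_{\rm fin}$ on $\AR$, in which each element has finitely many predecessors, such that $Y\le X$ exactly when each $r_k(Y)$ is $\le_{\rm fin}$ some $r_l(X)$. If $a\sqsubseteq b\le_{\rm fin}c$, then $a\le_{\rm fin}d$ for some $d\sqsubseteq c$.
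\end{itemize}
Let $\depth_X(a)$ be the least $k$ with $a\le_{\rm fin}r_k(X)$, or $\infty$ if there is none. In the next two axioms, $\depth_X(a)=k<\infty$.
\begin{itemize}
\item[\bf A.3] $[a,Y]\ne\emptyset$ for all $Y\in[k,X]$. If $Y\le X$ and $[a,Y]\neq\emptyset$, then $\emptyset\ne[a,X']\subseteq[a,Y]$ for some $X'\in[k,X]$.
\item[\bf A.4] For every $2$-coloring of $\AR$ there is $Y\in[k,X]$ such that $r_{|a|+1}(Z)$ has the same color for all $Z\in[a,Y]$.
\end{itemize}

By a \emph{topological Ramsey space} we mean a triple $(\R,\le,r)$ that satisfies these axioms and is closed in $\AR^\omega$. ``Borel'' and ``analytic'' refer to the topology of $\AR^\omega$. By A.2 and A.3, $[a,X]\ne\emptyset$ if and only if $\depth_X(a)<\infty$, which is an open condition on $X$. We need the following form of the abstract Ellentuck theorem.

\begin{theorem}[\cite{CS,Todorcevic}]\label{AET}
Let $f$ be a Borel function with finitely many values on a topological Ramsey space. If $\depth_X(a)=k<\infty$, then there is $Y\in[k,X]$ such that $f$ is constant on $[a,Y]$.
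\end{theorem}

\begin{definition}\label{induced}
A filter $\G$ on $(\R,\le)$ is a \emph{Galvin--Prikry filter} if for every Borel $\mathcal X\subseteq\R$ there is $X\in\G$ such that $[\emptyset,X]$ is contained in $\mathcal X$ or disjoint from $\mathcal X$. An ultrafilter $\U$ on $\Omega$ is \emph{induced by $\R$} if there are a Galvin--Prikry filter $\G$ and a map $\varphi:\AR\to\mathcal P(\Omega)$ such that the sets
\[
\Phi(X)=\bigcup\{\varphi(a):[a,X]\ne\emptyset\}\qquad(X\in\G)
\]
form a base for $\U$.
\end{definition}

By Theorem \ref{AET}, being Galvin--Prikry only requires meeting dense sets. So the filters obtained by forcing in \cite{DT1,DT2,DMT,Trujillo} are Galvin--Prikry. If $f$ maps $\AR_1=\{r_1(X):X\in\R\}$, or any other front, into $\Omega$, put $\varphi(a)=\{f(a)\}$ on the front and $\varphi(a)=\emptyset$ elsewhere. This induces the image under $f$ of the ultrafilter on that front.

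\section{General setting}\label{s3}

Throughout, $\Omega$ is a countably infinite set partitioned into finite \emph{columns} $\Omega_0,\Omega_1,\dots$. The columns of $X\subseteq\Omega$ are the sets $X\cap\Omega_n$. A \emph{block} is a nonempty subset of a column. Nonempty columns of a set are counted starting from $0$.

\begin{definition}
A \emph{norm} is a monotone function $\nu$ from subsets of columns to $\omega$ such that $\sup_n\nu(\Omega_n)=\infty$. A set $X$ is \emph{large} if $\sup_n\nu(X\cap\Omega_n)=\infty$. Let $\PP_\nu$ be the family of large sets, ordered by inclusion. A filter on $\PP_\nu$ is \emph{generic} if it meets every dense, downward closed subset of $\PP_\nu$ that is analytic or coanalytic.
\end{definition}

Every decreasing sequence of large sets has a large pseudo-intersection. Hence generic filters exist under CH, and forcing with $(\PP_\nu,\subseteq^*)$ adds one without adding reals. A generic filter contains all cofinite sets.

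\begin{definition}\label{bs}
Consider these properties of a filter $\U$ on $\Omega$ that contains the cofinite sets.
\begin{itemize}
\item[(S1)] For all $X_0,X_1,\ldots\in\U$ there is $X\in\U$ such that $X\cap\Omega_n\subseteq X_m$ whenever $m<n$ and $X$ meets $\Omega_m$.
\item[(S2)] For every $g:\omega\to\omega$ tending to infinity there is $X\in\U$ with $|X\cap\Omega_n|\le g(n)$ for all $n$.
\end{itemize}
An ultrafilter is \emph{block selective} if it satisfies both, for some partition of its base set into columns.
\end{definition}

The conclusion of (S1) passes to subsets of $X$. Taking $X_m=W_0\cap\dots\cap W_{m+1}$ and intersecting with $W_0$ gives the following consequence, which makes an ultrafilter a p-point.
\begin{itemize}
\item[(S1$'$)] For all $W_0,W_1,\ldots\in\U$ there is $X\in\U$ whose $k$-th nonempty column is contained in $W_k$ for every $k$.
\end{itemize}

\begin{remark}
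We understand selectivity for a space in the form of Mijares \cite{Mijares}, where the sets to be diagonalized are indexed by depth. For $\R_1$, whose members have $k+1$ points in their $k$-th nonempty column, this is (S1). Suppose that $\U$ satisfies (S1) and is generated by sets whose $k$-th nonempty column has a prescribed size $\sigma_k$. Then (S2) holds too. Indeed, (S1$'$) gives $X\in\U$ whose $k$-th nonempty column lies at an $n$ with $g(n)\ge\sigma_0,\dots,\sigma_k$, and any generator inside $X$ is as required. So ultrafilters selective for $\R_1$, or for the other spaces of \cite{Trujillo}, are block selective.
\end{remark}

\begin{lemma}\label{generic}
Let $\U$ be generic for $\PP_\nu$.
\begin{enumerate}
\item[(a)] $\U$ satisfies {\rm(S1)}.
\item[(b)] Let $T$ be a family of blocks such that every member of $\U$ contains a member of $T$. Then there are $Z\in\U$ and $d$ such that every block in $Z$ of norm at least $d$ contains a member of $T$.
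\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $D$ consist of the large $X$ that satisfy the conclusion of (S1), together with the large $X$ such that some $X\cap X_0\cap\dots\cap X_m$ is not large. It is Borel and downward closed. Suppose all the sets $Z\cap X_0\cap\dots\cap X_m$ are large. Start with a block in $Z$, in column $n_0$. Given $n_k$, choose a block of norm greater than $k$ in $Z\cap X_0\cap\dots\cap X_{n_k}$, in a column $n_{k+1}>n_k$. The union of these blocks is in $D$. So $D$ is dense, and a member of $D\cap\U$ must be of the first kind.

(b) Call a set $T$-free if it contains no member of $T$, and let $Z$ be large. If for each $d$ infinitely many columns of $Z$ contain a $T$-free block of norm at least $d$, then $Z$ has a large $T$-free subset. Otherwise, deleting finitely many columns from $Z$ leaves a set as in the conclusion. The large sets of these two kinds form a dense, downward closed Borel set, and $\U$ has no $T$-free member.
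\end{proof}

A family $F$ of blocks is \emph{$\U$-Ramsey} if every member of $\U$ contains a member of $F$, and every $2$-coloring of $F$ is constant on the members of $F$ inside some $X\in\U$. Equivalently, the sets $\{s\in F:s\subseteq X\}$, for $X\in\U$, generate an ultrafilter on $F$.

\begin{lemma}\label{GP}
Suppose $\U$ satisfies {\rm(S1)}, the families $F_0,F_1,\dots$ are $\U$-Ramsey, and $\mathcal X\subseteq\prod_kF_k$ is analytic. Then there is $X\in\U$ such that the sequences in $\prod_kF_k$ consisting of subsets of $X$ in strictly increasing columns lie all inside or all outside $\mathcal X$.
\end{lemma}

\begin{proof}
Let $q_k$ be the ultrafilter generated on $F_k$. The ultra-Ellentuck theorem \cite[Chapter 7]{Todorcevic} gives a nonempty tree $T$ of finite sequences such that each $\sigma\in T$ has $q_{|\sigma|}$-many immediate successors, and the branches of $T$ lie all inside or all outside $\mathcal X$. Choose $X_\sigma\in\U$ such that every member of $F_{|\sigma|}$ inside $X_\sigma$ extends $\sigma$ in $T$. Let $X_m$ be the intersection of the $X_\sigma$ over the finitely many $\sigma\in T$ whose terms lie in strictly increasing columns $\le m$. Take $X\subseteq X_\emptyset$ as in (S1). By induction on length, every sequence as in the statement is a branch of $T$.
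\end{proof}

Define the \emph{block degree} $k_r$ in the same way as $t(\U,r)$, but for colorings of the $r$-element blocks only. Clearly $k_r\le t(\U,r)$. Formulas of the following kind appear in \cite{DNF} for particular spaces.

\begin{lemma}\label{degrees}
Let $\U$ be an ultrafilter satisfying {\rm(S1)}, each of whose members has arbitrarily large columns. If $k_r<\infty$, then the $r$-element blocks in some member of $\U$ can be partitioned into $k_r$ $\U$-Ramsey families. If $k_1,\dots,k_r$ are finite, then
\[
t(\U,r)=\sum_{l\ge1}\ \sum_{\substack{r_1+\dots+r_l=r\\ r_i\ge1}}k_{r_1}\cdots k_{r_l}.
\]
\end{lemma}

\begin{proof}
Take a coloring of the $r$-element blocks that has at least $k_r$ values on every member of $\U$, and $X\in\U$ on which it has exactly $k_r$ values. Each of these color classes meets every member of $\U$. Each is $\U$-Ramsey, since a refinement of the coloring still takes only $k_r$ values on some member of $\U$ inside $X$.

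Now work inside a member of $\U$ on which such partitions are fixed for all sizes up to $r$. An $r$-set is a sequence of blocks in increasing columns. Call the sequence of families to which these blocks belong its pattern. The displayed sum counts the patterns. Every pattern occurs in every member of $\U$. By Lemma \ref{GP}, applied to sets depending on finitely many coordinates, any finite coloring is constant on each pattern inside some member of $\U$.
\end{proof}

\section{Weakly Ramsey but not induced}\label{s4}

A set $D\subseteq\omega$ is \emph{syndetic} if there is $d$ such that $D$ meets $[L,L+d]$ for every $L\in\omega$. The next lemma is the restriction that all topological Ramsey spaces obey. The coloring at the end of its proof is the one Katznelson \cite{Katznelson} used for lacunary distance graphs.

\begin{lemma}\label{obstruction}
Let $\R$ be a topological Ramsey space. Let $\mathcal F\subseteq\AR$ be a $\sqsubseteq$-antichain, and let $\ell:\mathcal F\to\omega$. Put
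\[
D(X)=\{|\ell(a)-\ell(b)|:a,b\in\mathcal F,\ [a,X]\ne\emptyset,\ [b,X]\ne\emptyset\}.
\]
For every $X_0\in\R$ there is $Y\le X_0$ such that $D(Y)$ is not syndetic.
\end{lemma}

\begin{proof}
Suppose that $D(Y)$ is syndetic for all $Y\le X_0$. For each $m$, the condition $m\in D(Y)$ is open in $Y$.

We construct $X_{j+1}\in[j,X_j]$ recursively. At stage $j$, go through the finitely many $a$ with $\depth_{X_j}(a)=j$. For each one choose an interval $I_a=[L_a,L_a+j]$, where $L_a\geq1$ exceeds three times every number in the intervals chosen before. Then apply Theorem \ref{AET} to the function $Y\mapsto D(Y)\cap I_a$, shrinking within $[j,X_j]$. At the end of the stage we have $X_{j+1}$ such that, for each of these $a$, the set $D(Y)\cap I_a$ is the same for all $Y\in[a,X_{j+1}]$. If this set is nonempty, let $\delta_a$ be its least element. Let $\Delta$ be the set of all the numbers $\delta_a$.

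Since $\R$ is closed, there is $X\in\R$ with $r_j(X)=r_j(X_j)$ for all $j$. By A.2, $X\le X_j$ for all $j$. We claim that
\begin{equation}\label{hit}
D(Y)\cap\Delta\neq\emptyset\quad\text{for every }Y\le X.
\end{equation}
Let $d$ witness that $D(Y)$ is syndetic. The approximations of $Y$ have finite depth in $X$, and only finitely many approximations have any given depth. So some approximation $a$ of $Y$ has depth $j\ge d$ in $X$, and hence in $X_j$. Then $Y\in[a,X_{j+1}]$ and $D(Y)$ meets $I_a$. Thus $\delta_a\in D(Y)$, proving (\ref{hit}).

For $\delta\in\Delta$, the real numbers $\theta$ with $\theta\delta\in[\frac14,\frac34]\pmod1$ form closed intervals of length $1/(2\delta)$, repeating with period $1/\delta$. The next element $\delta'$ of $\Delta$ is at least $3\delta$, so each interval for $\delta$ contains an interval for $\delta'$. Hence there is a single $\theta$ with $\theta\delta\in[\frac14,\frac34]\pmod1$ for all $\delta\in\Delta$.

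If $Z\in\R$ has an approximation $a\in\mathcal F$, color $Z$ by the $i<4$ with $\theta\ell(a)\in[\frac i4,\frac{i+1}4)\pmod1$. Give a fifth color to all other $Z$. By Theorem \ref{AET} there is $Y\le X$ such that this coloring is constant on $[\emptyset,Y]$. For every $m\in D(Y)$, the number $\theta m$ is then at distance less than $\frac14$ from an integer. So $D(Y)\cap\Delta=\emptyset$, contrary to (\ref{hit}).
\end{proof}

We now build a norm that produces syndetic sets of differences. The columns carry integer labels on their $r$-subsets, and the norm sees the labels only up to a common shift. Smaller subsets carry no labels, so the partition properties in lower dimensions are unaffected.

\begin{definition}
An \emph{$r$-labelled set} is a finite linearly ordered set $C$ with a function $\lambda:[C]^r\to\omega$. A \emph{copy of $C$ with shift $c$} in an $r$-labelled set is the image of an increasing map $e$ such that $\lambda(e[s])=\lambda(s)+c$ for all $s\in[C]^r$. Here $c\in\omega$.
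\end{definition}

\begin{lemma}\label{labelled}
For each $r\ge2$ there are $r$-labelled sets $C^r_0,C^r_1,\dots$, of strictly increasing size at least $r$, with the following properties.
\begin{enumerate}
\item[(a)] All labels of $C^r_j$ lie in $[0,j]$.
\item[(b)] $C^r_{j+L}$ contains copies of $C^r_j$ with each of the shifts $0,1,\dots,L$.
\item[(c)] For $1\le i<r$, every $2$-coloring of $[C^r_{j+1}]^i$ is constant on some copy of $C^r_j$ with shift $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the theorem of Ne\v set\v ril and R\"odl \cite{NR} and Abramson and Harrington \cite{AH}: finite linearly ordered set systems of a fixed finite type form a Ramsey class. Regard each label as an $r$-uniform relation. For $i<r$, all $i$-subsets are then isomorphic substructures. So for every $r$-labelled $B$ with labels in $[0,j+1]$, there is a set system in which every $2$-coloring of the $i$-subsets is constant on a copy of $B$ with shift $0$. Relabel by $0$ each $r$-set of this system that does not have exactly one label. This preserves the copies of $B$ and yields an $r$-labelled set with labels in $[0,j+1]$.

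Let $C^r_0$ be an $r$-set with label $0$. Given $C^r_j$, let $B$ be the disjoint union of two copies of $C^r_j$, with shifts $0$ and $1$, and label the remaining $r$-sets by $0$. Apply the previous paragraph successively for $i=1,\dots,r-1$, starting from $B$, to obtain $C^r_{j+1}$. Properties (a) and (c) are immediate, and (b) follows by induction on $L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
For the first assertion let $r(n)=n+2$. For the second let $r(n)=k+1$ for all $n$. Let the columns $\Omega_n$ be disjoint sets isomorphic to $C_n^{r(n)}$. For $s\subseteq\Omega_n$, let $\nu(s)$ be the largest $j$ such that $s$ contains a copy of $C_j^{r(n)}$ with some shift, and $0$ if there is none. Let $\U$ be generic for $\PP_\nu$.

\emph{Partition properties.} Suppose $i<r(n)$ for all but finitely many $n$, and let the $i$-element blocks be $2$-colored. By Lemma \ref{labelled}(c), outside finitely many columns, each block of norm at least $j+1$ contains a homogeneous block of norm at least $j$. By the pigeonhole principle, every large set has a large homogeneous subset. For $i=1$ this shows that the sets which are not large form an ideal, which is clearly $F_\sigma$, and that $\U$ is an ultrafilter. In general it shows that $k_i=1$. By Lemmas \ref{generic} and \ref{degrees}, $\U$ is a p-point with the stated degrees.

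If $r(n)$ is constant, the size of $C^{r(n)}_j$ depends only on $j$. Given $g$ tending to infinity, we can choose inside any large set a copy of each $C^{k+1}_j$, in distinct columns $n$ with $g(n)\ge|C^{k+1}_j|$. So (S2) holds by genericity, and $\U$ is block selective.

\emph{No space induces $\U$.} Suppose that $\R$, $\G$, $\varphi$ and $\Phi$ are as in Definition \ref{induced}. Note that $Y\le X$ implies $\Phi(Y)\subseteq\Phi(X)$. A \emph{test set} is an $r(n)$-element subset of a column $\Omega_n$. Each test set has a label, and every large set contains test sets.

For $a=r_j(Y)$ put
\[
\Phi_0(a)=\bigcup\{\varphi(b):\depth_Y(b)\le j\}.
\]
This depends only on $a$, and $\Phi(Y)$ is the increasing union of the sets $\Phi_0(r_j(Y))$. Let $\mathcal F$ consist of the $\sqsubseteq$-minimal $a$ such that $\Phi_0(a)$ contains a test set. For $a\in\mathcal F$ choose such a test set $s(a)$, and let $\ell(a)$ be its label. Define $D(X)$ as in Lemma \ref{obstruction}.

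We claim that $D(X)$ is syndetic for every $X\in\G$. Let
\[
T=\{s(a):a\in\mathcal F,\ [a,X]\ne\emptyset\}.
\]
Given $Z\in\U$, choose $Y\in\G$ with $Y\le X$ and $\Phi(Y)\subseteq Z$. Since $\Phi(Y)$ is large, $Y$ has an approximation $a\in\mathcal F$. Then $s(a)\in T$ and $s(a)\subseteq Z$. So Lemma \ref{generic}(b) gives $Z\in\U$ and $d\ge1$ such that every block in $Z$ of norm at least $d$ contains a member of $T$.

Let $L\in\omega$. Some column $Z\cap\Omega_n$ contains a copy of $C^{r(n)}_{L+2d}$, with some shift $c$. By Lemma \ref{labelled}(b), it contains copies of $C^{r(n)}_d$ with shifts $c$ and $c+L+d$. Each of these contains a member of $T$. By Lemma \ref{labelled}(a), the labels of these two members lie in $[c,c+d]$ and $[c+L+d,c+L+2d]$. Hence $D(X)$ meets $[L,L+2d]$, proving the claim.

The set of all $X\in\R$ with $D(X)$ syndetic is Borel and contains $\G$. Since $\G$ is Galvin--Prikry, this set contains $[\emptyset,X_0]$ for some $X_0\in\G$. That contradicts Lemma \ref{obstruction}.
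\end{proof}

\section{Dense Ramsey spaces and universal minimal flows}\label{s5}

Let $\K$ be a countably infinite relational structure which is \emph{homogeneous}, meaning that isomorphisms between finite substructures extend to automorphisms. Let $G=\Aut(\K)$. Enumerate $\K$, and let $A_n$ consist of its first $n+1$ points.

\begin{definition}
Let $\Omega_n=\{n\}\times A_n$, and identify subsets of $\Omega_n$ with substructures of $\K$. Let $\nu(s)$ be the number of $j$ such that $A_j$ embeds into $s$. We write $\PP_\K$ for $\PP_\nu$. A subset $\R$ of $\PP_\K$ is a \emph{topological Ramsey space under inclusion} if $(\R,\subseteq,r)$ is a topological Ramsey space, for approximations $r_k(X)$ that are finite sets with union $X$.
\end{definition}

We recall the standard description of the universal minimal flow \cite{Pestov,Zucker16}. The letters $A,B,C,D$ denote finite substructures of $\K$. Let $\Emb(A)$ be the set of embeddings of $A$ into $\K$, and $\Emb(A,C)$ the set of those with image in $C$. Let $G_A$ be the pointwise stabilizer of $A$.

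Identify $g\in G$ with the function that sends each $e\in\Emb(A)$ to the principal ultrafilter at $ge$. Let $S$ be the closure of $G$ in $\prod_A(\beta\Emb(A))^{\Emb(A)}$. The group $G$ acts on $S$ on the right by $(y\cdot g)(e)=y(ge)$. Write $y_A=y(\id_A)$. For $f\in\Emb(C)$ and $e\in\Emb(A,C)$, continuity gives
\begin{equation}\label{restrict}
y(fe)\text{ is the image of }y(f)\text{ under the map }f'\mapsto f'e.
\end{equation}
In particular $y_C$ determines $y(e)$ for all $e\in\Emb(A,C)$.

The flow $S$ is the greatest ambit of $G$, and any minimal subflow $M$ of $S$ is the universal minimal flow. Every $G$-map $M\to M$ is a homeomorphism, and there is a $G$-map $\rho:S\to M$ that is the identity on $M$. (All $G$-maps are continuous.)

The next three lemmas are in the spirit of Zucker's analysis of comeager orbits \cite{Zucker16,Zucker21}, and we claim no novelty for them. We prove the forms that we need.

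\begin{lemma}\label{flow}
Let $O,O'\subseteq M$ be nonempty open sets.
\begin{enumerate}
\item[(a)] For each $C$ there is $D$ such that, for every $x\in M$, every copy of $D$ contains $g[C]$ for some $g\in G$ with $x\cdot g\in O$.
\item[(b)] If $y_A=y'_A$ for some $y\in O$ and $y'\in O'$, then $O\cdot G_A$ meets $O'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By minimality and compactness there is a finite $E\subseteq G$ such that every point of $M$ is moved into $O$ by a member of $E$. Let $D=\bigcup_{g\in E}g[C]$. Given a copy $h[D]$ with $h\in G$, choose $g\in E$ with $x\cdot hg\in O$. Then $hg[C]\subseteq h[D]$.

(b) Whether $\rho(g)\in O\cdot G_A$ depends only on $g{\restriction}A$. Let $T\subseteq\Emb(A)$ be the set of restrictions for which it holds. Since $\rho(y)=y$, the point $y$ is a limit of elements $g$ with $\rho(g)\in O$. So $T\in y_A$. If $O'$ were disjoint from $O\cdot G_A$, the same argument would give $T\notin y'_A$.
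\end{proof}

Let $Q_A$ be the set of $q$ such that the closed set $\{y\in M:y_A=q\}$ has nonempty interior. Let $W$ be the set of $x\in M$ at which every map $y\mapsto y_A$ is locally constant.

\begin{lemma}\label{comeager}
$M$ has a comeager orbit if and only if $Q_A\ne\emptyset$ for every $A$. In that case $W$ is comeager.
\end{lemma}

\begin{proof}
Suppose $x\cdot G$ is comeager. Since $G_A$ has countable index, $x\cdot G_A$ is nonmeager. It is contained in $\{y:y_A=x_A\}$, so $x_A\in Q_A$.

Conversely, suppose every $Q_A$ is nonempty. Fix $A$ and a nonempty open $O$. Take $E$ as in the proof of Lemma \ref{flow}(a), and let $B=\bigcup_{g\in E}g[A]$. Choose a nonempty open $O_1$ on which $y_B$ is constant, and $g\in E$ such that $O_1\cdot g$ meets $O$. By (\ref{restrict}), $y_A$ is constant on $O_1\cdot g$. So $y\mapsto y_A$ is locally constant on a dense open set, and $W$ is comeager.

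Each $Q_B$ is countable, because orbits are dense and $\Emb(B)$ is countable. Call $y$ \emph{rich} if it satisfies the following requirement for all $A\subseteq B$, $e\in\Emb(A)$ and $q\in Q_B$: if the restriction of $q$ to $A$ is $y(e)$, then $e$ extends to some $f\in\Emb(B)$ with $y(f)=q$.

Each of these countably many requirements holds on a dense open set. To see this, we may translate and assume $e=\id_A$. Given a nonempty open $O$, shrink it so that $y_A$ is constant on $O$. If this constant is not the restriction of $q$, the requirement holds throughout $O$. Otherwise take a nonempty open $O'$ on which $y_B=q$. Lemma \ref{flow}(b) gives $h\in G_A$ such that $O\cap(O'\cdot h^{-1})$ is nonempty. On this open set $f=h{\restriction}B$ works.

So the rich points of $W$ form a comeager set. Let $x,x'$ be two of them, and consider the maps $f\in\Emb(A)$ with $x'(f)=x_A$. By (\ref{restrict}), this equation is equivalent to $x(f^{-1})=x'_{f[A]}$. By richness, these maps form a back-and-forth system. It yields $g\in G$ with $(x'\cdot g)_A=x_A$ for all $A$, that is, $x'\cdot g=x$.
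\end{proof}

Suppose $x\in W$. Call $e\in\Emb(A)$ \emph{strong} if $x(e)=x_A$, and call its image a \emph{strong copy} of $A$. If $f\in\Emb(C)$ is strong, then by (\ref{restrict}) it maps the strong copies of $A$ inside $C$ onto the strong copies of $A$ inside $f[C]$.

\begin{lemma}\label{strong}
Let $x\in W$.
\begin{enumerate}
\item[(a)] For each $A$ there is $D$ such that every copy of $D$ contains a strong copy of $A$.
\item[(b)] For all $A,B$ there is $C$ such that every $2$-coloring of the strong copies of $A$ in $C$ is constant inside some strong copy of $B$ in $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), apply Lemma \ref{flow}(a) to a neighborhood of $x$ on which $y_A=x_A$.

For (b), by compactness it suffices to treat a coloring of all strong copies of $A$ in $\K$. Extend the coloring it induces on strong embeddings to some $c\in2^{\Emb(A)}$. The group acts on $2^{\Emb(A)}$ by $(c\cdot g)(e)=c(ge)$. Let $N$ be a minimal subflow of the orbit closure of $(x,c)$. There is a $G$-map from $M$ onto $N$, and its composition with the projection $N\to M$ is a homeomorphism. So $N$ is the graph of a $G$-map $\psi:M\to2^{\Emb(A)}$.

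The function $y\mapsto\psi(y)(\id_A)$ is continuous and $G_A$-invariant. By Lemma \ref{flow}(b) it depends only on $y_A$. Hence $\psi(x)(e)$ depends only on $x(e)$, and $\psi(x)$ is constant on strong embeddings. Since $(x,\psi(x))$ is in the orbit closure of $(x,c)$ and $x\in W$, there is $g$ such that $(x\cdot g)_B=x_B$ and $c\cdot g$ agrees with $\psi(x)$ on $\Emb(A,B)$. Then $g[B]$ is the required strong copy.
\end{proof}

The space is now built as in \cite{DMT}, using strong copies.

\begin{definition}
For $x\in W$, let $\R(\K,x)$ consist of the infinite $X\subseteq\Omega$ whose $k$-th nonempty column is a strong copy of $A_k$ for every $k$. Let $r_k(X)$ be the union of the first $k$ nonempty columns of $X$. If $G$ is extremely amenable, then $M$ is a point and all copies are strong. We then write $\R(\K)$.
\end{definition}

\begin{lemma}\label{space}
$\R(\K,x)$ is dense in $\PP_\K$ and is a topological Ramsey space under inclusion.
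\end{lemma}

\begin{proof}
Density follows from Lemma \ref{strong}(a). Closedness, A.1 and A.2 are clear, with inclusion as $\le_{\rm fin}$. Let $\depth_X(a)=k<\infty$. Then $a$ and $r_k(X)$ end in the same column, or both are empty. A strong copy of $A_m$ contains strong copies of all $A_j$ with $j\le m$, and this gives the first part of A.3. For the second part, let $X'$ consist of $r_k(X)$ followed by strong copies of $A_k,A_{k+1},\dots$ taken from later columns of $Y$.

For A.4, color each strong copy of $A_{|a|}$ in a later column of $X$ by the color of its union with $a$. By Lemma \ref{strong}(b), for each $m$, all sufficiently late nonempty columns of $X$ contain a homogeneous strong copy of $A_m$. One color occurs for infinitely many $m$. So we can choose strong copies of $A_k,A_{k+1},\dots$ in increasing columns, all homogeneous in that color. Let $Y$ be their union with $r_k(X)$.
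\end{proof}

We turn to the case in which there is no comeager orbit. Call a nonempty $B$ \emph{splittable} if for every $C$ there are a $2$-coloring of the copies of $B$ in $\K$ and a $D$ with the following property. For each $i<2$, every copy of $D$ contains a copy of $C$ in which all copies of $B$ have color $i$.

\begin{lemma}\label{split}
If $Q_B=\emptyset$, then $B$ is splittable.
\end{lemma}

\begin{proof}
Note that $B\neq\emptyset$, since $y_\emptyset$ is constant. Fix $C$ and $y^0\in M$. For every $e\in\Emb(B)$ and every $q$, the set $\{y:y(e)=q\}$ is a translate of $\{y:y_B=q\}$, so it is nowhere dense. Hence there is $y^1\in M$ such that the finite sets $\{y^i(e):e\in\Emb(B,C)\}$, for $i<2$, are disjoint. Choose $T\subseteq\Emb(B)$ that belongs to all the ultrafilters in the second set and to none in the first.

For $y\in M$ let $\chi_y(e)=1$ if $T\in y(e)$, and $\chi_y(e)=0$ otherwise. Let $O_i$ be the set of $y$ such that $\chi_y$ is constantly $i$ on $\Emb(B,C)$. It is open and contains $y^i$. Fix $x\in M$. By Lemma \ref{flow}(a) there is $D$ such that, for each $i$, every copy of $D$ contains some $g[C]$ with $x\cdot g\in O_i$. Then $\chi_x$ is constantly $i$ on the embeddings of $B$ into $g[C]$. Color each copy of $B$ by the value of $\chi_x$ at one chosen embedding onto it.
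\end{proof}

The next lemma uses none of the axioms A.1--A.4. It rules out even a Ramsey theorem for clopen partitions.

\begin{lemma}\label{noNW}
Suppose some $B$ is splittable, and let $\U$ be generic for $\PP_\K$. Let $\R\subseteq\PP_\K$ be any family such that each member of $\U$ contains a member of $\R$. Then there is a $2$-coloring of $\R$, continuous for the topology of $2^\Omega$, such that each member of $\U$ contains members of $\R$ of both colors.
\end{lemma}

\begin{proof}
For $Y\in\R$, let $v(Y)$ be the first column of $Y$ that contains a copy of $B$, and let $u(Y)$ be the part of $Y$ in earlier columns. These functions are locally constant.

Call a pair $(u,v)$ of finite sets \emph{live} if for every $X\in\U$ there is $Y\in\R$ with $u(Y)=u$, $v(Y)=v$ and $Y\setminus(u\cup v)\subseteq X$. Let $T_u=\{v:(u,v)\text{ is live}\}$. Call $u$ \emph{live} if every member of $\U$ contains a member of $T_u$. For each pair and each set that is not live, fix a witness $X_{u,v}$ or $X_u$ in $\U$.

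Let $X_m$ be the intersection of the finitely many witnesses whose indices lie in columns $\le m$. Take $X\in\U$ as in (S1), with $X\subseteq X_\emptyset$ if $\emptyset$ is not live. Let $Y\in\R$ be contained in $X$, with $u=u(Y)$ and $v=v(Y)$. If $(u,v)$ were not live, then $Y\setminus(u\cup v)\subseteq X_{u,v}$, contrary to the choice of $X_{u,v}$. So $v\in T_u$. If $u$ were not live, then $v\subseteq X_u$, contrary to the choice of $X_u$. So $u$ is live.

For each live $u$, Lemma \ref{generic}(b) gives $Z_u\in\U$ and $d_u$ such that every copy of $A_{d_u}$ in a column of $Z_u$ contains a member of $T_u$. Let $\chi_u$ be a coloring that witnesses splittability for $C=A_{d_u}$. In each block $v$ containing a copy of $B$, fix one such copy $b(v)$. Color $Y\in\R$ by $\chi_{u(Y)}(b(v(Y)))$ if $u(Y)$ is live, and by $0$ otherwise. This coloring is continuous.

Let $X'\in\U$; we may assume $X'\subseteq X$. It contains some $Y\in\R$, so it contains the live set $u=u(Y)$. Let $i<2$. The large set $X'\cap Z_u$ contains a copy of $A_{d_u}$ on which $\chi_u$ is constantly $i$. This copy contains some $v\in T_u$. Since $(u,v)$ is live, there is $Y'\in\R$ inside $X'$ with $u(Y')=u$ and $v(Y')=v$. Its color is $i$.
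\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
If $M$ has a comeager orbit, then $W\ne\emptyset$ by Lemma \ref{comeager}, and Lemma \ref{space} gives the space.

Otherwise some $B$ is splittable, by Lemmas \ref{comeager} and \ref{split}. Suppose that $\R$ is a dense subset of $\PP_\K$ and a topological Ramsey space under inclusion. Forcing with $(\PP_\K,\subseteq^*)$ adds no reals, so it preserves both of these facts. We may therefore assume that there is a generic filter $\U$. Take the coloring given by Lemma \ref{noNW}.

The inclusion map $\R\to2^\Omega$ is Borel, since $X=\bigcup_kr_k(X)$. So the coloring is Borel on the space $\R$. Consider the large sets $X$ such that all members of $\R$ inside $X$ have the same color. They form a downward closed coanalytic set, which is dense by Theorem \ref{AET} and the density of $\R$. So $\U$ meets it, a contradiction.
\end{proof}

\section{Selective with finite degrees implies Ramsey}\label{s6}

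We now recover a space from an ultrafilter. We use the theorem of Kechris, Pestov and Todorcevic \cite{KPT}: $\Aut(\K)$ is extremely amenable if and only if the finite substructures of $\K$ are rigid and form a Ramsey class. Recall that $\Aut(\K)$ is oligomorphic if and only if $\K$ has finitely many substructures of each finite size, up to isomorphism.

\begin{proof}[Proof of Theorem \ref{C}]
Assume (2). By the Ramsey property, every $2$-coloring of the copies of a given $A$ in the columns is constant on a large subset of any large set. So these copies form a $\U$-Ramsey family. Since there is only one type of point, $\U$ is an ultrafilter. Its block degree $k_r$ is the number of $r$-element substructures of $\K$ up to isomorphism. By Lemmas \ref{generic} and \ref{degrees}, $\U$ satisfies (S1) and has finite Ramsey degrees. Property (S2) follows as in the proof of Theorem \ref{A}.

Now assume (1), and fix columns witnessing (S1) and (S2). Every member of $\U$ has arbitrarily large columns. Otherwise some member would have at most one point in each column, and (S1) would make $\U$ selective.

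\emph{Step 1: the class.} For each $r$, Lemma \ref{degrees} partitions the $r$-element blocks of some member of $\U$ into finitely many $\U$-Ramsey families. Regard these families as relations, and order each column linearly. Every block is now a finite ordered structure, and there are finitely many isomorphism types of each size. Let $\mathcal K$ be the class of structures that have a copy in a column of every member of $\U$.

The class $\mathcal K$ is hereditary, has members of every size, and has exactly one type of point. For nonempty $A\in\mathcal K$, the copies of $A$ are contained in one of the chosen families. So they form a $\U$-Ramsey family.

There is $X^*\in\U$ all of whose columns belong to $\mathcal K$. Indeed, choose decreasing sets $X_r\in\U$, with $X_0=\Omega$, such that all blocks in $X_r$ of size at most $r$ belong to $\mathcal K$. Take $X\in\U$ almost contained in every $X_r$. Let $g(n)$ be the largest $r\le n$ with $X\cap\Omega_n\subseteq X_r$. Then $g$ tends to infinity, and we intersect $X$ with the set given by (S2).

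\emph{Step 2: extension.} Let $A\subseteq B$ be nonempty members of $\mathcal K$, and let $X\in\U$. We claim that there is $X'\in\U$, $X'\subseteq X$, such that every embedding of $A$ into a column of $X'$ extends to an embedding of $B$ into the corresponding column of $X$. Since the structures are ordered, embeddings correspond to copies. Color the copies of $A$ according to whether they extend in this way, and take $X'\subseteq X$ homogeneous. It contains a copy of $B$, so the color is ``extends''.

\emph{Step 3: $\mathcal K$ is a Fra\"iss\'e class with the Ramsey property.} Given $A\subseteq B$ and $A\subseteq C$ with $A\ne\emptyset$, apply Step 2 to both inclusions with $X=X^*$. Some copy of $A$ extends to both $B$ and $C$ inside one column of $X^*$. That column is an amalgam in $\mathcal K$. Amalgamating over a point gives joint embedding.

Suppose the Ramsey property fails for $A,B\in\mathcal K$. Each column of $X^*$ is in $\mathcal K$, so its copies of $A$ can be $2$-colored with no homogeneous copy of $B$. The union of these colorings is constant on some member of $\U$ inside $X^*$. That member contains a copy of $B$, a contradiction.

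Let $\K$ be the Fra\"iss\'e limit of $\mathcal K$, and define $A_0,A_1,\dots$ as in Section \ref{s5}. The group $\Aut(\K)$ is transitive, oligomorphic and extremely amenable.

\emph{Step 4: generation.} We claim that each $X\in\U$ contains some $Y\in\U$ whose $k$-th nonempty column is a copy of $A_k$ for every $k$. By Step 2, there is $W_k\in\U$ such that each block in $W_k$ that embeds into $A_k$ is contained in a copy of $A_k$ in a column of $X$. By (S1$'$), choose $Z\in\U$, $Z\subseteq X^*$, whose $k$-th nonempty column $Z\cap\Omega_{n_k}$ is contained in $W_k$.

Let $g(n_k)$ be the largest $r\le k$ such that every member of $\mathcal K$ of size at most $r$ embeds into $A_k$. Let $g(n)=n$ for other $n$. Then $g$ tends to infinity. By (S2) there is $Z'\subseteq Z$ in $\U$ whose columns have sizes bounded by $g$. So $Z'\cap\Omega_{n_k}$ embeds into $A_k$. If it is nonempty, extend it to a copy of $A_k$ in $X\cap\Omega_{n_k}$. If it is empty, extend a point of $Z\cap\Omega_{n_k}$ instead. The union $Y$ of these copies contains $Z'$, so it belongs to $\U$.

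\emph{Step 5: conclusion.} Fix one set $Y_0\in\U$ as in Step 4, and identify its $k$-th nonempty column with $\{k\}\times A_k$. This identifies $\U$ with an ultrafilter on the base set of $\PP_\K$. By Step 4 it is generated by members of $\R(\K)$. Apply Lemma \ref{GP}, with $F_k$ the family of copies of $A_k$. It shows that every analytic subset of $\R(\K)$ contains or misses $[\emptyset,X]$ for some $X\in\U\cap\R(\K)$.

Finally, let $D\subseteq\PP_\K$ be dense, downward closed, and analytic or coanalytic. Choose such an $X$ for $D\cap\R(\K)$. Since $D$ and $\R(\K)$ are both dense, $[\emptyset,X]$ meets $D$. So $[\emptyset,X]\subseteq D$, and in particular $X\in D$. Thus $\U$ is generic. This proves (2) and the remaining assertions.
\end{proof}

Theorem \ref{C} and Lemma \ref{degrees} also classify the degree sequences.

\begin{corollary}
Assume CH. The finite Ramsey degree sequences $(t_r)_{r\ge1}$ of nonselective block selective ultrafilters are exactly those given by
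\[
1+\sum_{r\ge1}t_rz^r=\Bigl(1-\sum_{r\ge1}k_rz^r\Bigr)^{-1},
\]
where $k_r$ is the number of orbits on $r$-sets of a closed, transitive, oligomorphic, extremely amenable permutation group of a countably infinite set.
\end{corollary}

\begin{proof}
Such a group is $\Aut(\K)$ for the homogeneous structure $\K$ that has a relation for each orbit on tuples. Under CH, $\PP_\K$ has a generic filter. Its block degrees were computed at the start of the proof of Theorem \ref{C}, and the identity restates Lemma \ref{degrees}. By Theorem \ref{C}, every ultrafilter in question arises in this way.
\end{proof}

\section{Conclusion}\label{s7}

Question \ref{q1} has a negative answer, even for weakly Ramsey p-points with optimal degrees in all dimensions that are generic for an $F_\sigma$ ideal. For block selective ultrafilters with finite degrees the answer is positive, and the spaces built from Ramsey classes account for all of them. So the phenomenon of \cite{Trujillo} is the general one. If an ultrafilter with finite degrees is selective but not Ramsey for $\R_1$, then its blocks carry further structure, and it is Ramsey for the space that records that structure.

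For the forcings $\PP_\K$, the dividing line is the existence of a comeager orbit. Metrizability of the universal minimal flow implies this condition \cite{Zucker16,BMT}, but is strictly stronger \cite{Kwiatkowska}. Theorem \ref{B} concerns spaces ordered by inclusion, whereas Theorem \ref{A} excludes all spaces. The proof of the latter uses the arithmetic of the labels, and we do not know whether it has a counterpart for every group.

\begin{question}
Suppose that a generic ultrafilter for $\PP_\K$ is induced by a topological Ramsey space. Must the universal minimal flow of $\Aut(\K)$ have a comeager orbit?
\end{question}

Theorem \ref{C} concerns p-points only. Spaces such as the high-dimensional Ellentuck spaces (see \cite{Dsurvey,DNF}) give ultrafilters with finite degrees that are not p-points.

\begin{question}
Which ultrafilters with finite Ramsey degrees, other than p-points, are induced by topological Ramsey spaces?
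\end{question}

\end{document}
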